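\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newcommand{\dual}[2]{\left\langle{#1},\,{#2}\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title[Failure of the energy equality below the critical exponent]{Failure of the Energy Equality for the Forced $3$D Convective Brinkman--Forchheimer Equations below the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

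\subjclass[2020]{Primary 35Q35, 35Q30; Secondary 76S05, 35B44}
\keywords{Brinkman--Forchheimer, Navier--Stokes, Energy equality, Critical exponent, Energy concentration}

\begin{abstract}
We determine the exponents $r\ge1$ for which all weak solutions of the convective Brinkman--Forchheimer equations
$$\partial_tu-\mu\Delta u+(u\cdot\nabla)u+\nabla p+\beta\abs{u}^{r-1}u=f,\qquad f\in L^1(0,T;L^2),$$
on a $3$D periodic domain satisfy the energy equality. The equality is known for $r\ge3$. We show that it fails for every $r<3$, and also for the Navier--Stokes equations ($\beta=0$). With an arbitrarily small force, a Leray--Hopf solution can be smooth up to a time $T_*$ and lose all of its kinetic energy at that instant. Its velocity exceeds the Type~I rate by at most a power of a logarithm. As applications we obtain, for all $r<3$, weak solutions that violate the energy inequality, non-unique Leray--Hopf solutions, and strongly continuous solutions that violate the energy equality. The case $f=0$ remains open.
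\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the energy balance for the incompressible convective Brinkman--Forchheimer equations (CBF)
\begin{equation}\label{cbf}
\partial_tu-\mu\Delta u+(u\cdot\nabla)u+\nabla p+\beta\abs{u}^{r-1}u=f,\qquad \operatorname{div}u=0,\qquad u(0)=u_0,
\end{equation}
on the torus $\T^3=(\R/2\pi\mathbb Z)^3$. Here $\mu>0$, $\beta\ge0$ and $r\ge1$. The choice $\beta=0$, $r=1$ gives the Navier--Stokes equations (NSE). A Darcy term $\alpha u$ would change none of our arguments, so we omit it.

We write $H$ and $V$ for the spaces of divergence-free, zero-mean fields in $L^2$ and $H^1$, and $\mathbb P$ for the orthogonal projection onto $H$. The norm and inner product of $L^2$ are $\norm{\cdot}$ and $\dual{\cdot}{\cdot}$. Throughout, $u_0\in H$ and $f\in L^1(0,T;H)$.

\begin{definition}
A \emph{weak solution} of \eqref{cbf} is a weakly continuous function $u:[0,T]\to H$ with $u(0)=u_0$ and $u\in L^2(0,T;V)\cap L^{r+1}(\T^3\times(0,T))$, such that
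$$\dual{u}{\varphi}\Big|_{t_0}^{t_1}+\int_{t_0}^{t_1}\Big(-\dual{u}{\partial_t\varphi}+\mu\dual{\nabla u}{\nabla\varphi}+\dual{(u\cdot\nabla)u+\beta\abs{u}^{r-1}u-f}{\varphi}\Big)\dd t=0$$
for all $0\le t_0<t_1\le T$ and all smooth, divergence-free, zero-mean $\varphi$.
\end{definition}

The \emph{energy defect} of a weak solution is
$$\mathcal D_u(t_0,t_1):=\norm{u(t_0)}^2-\norm{u(t_1)}^2-2\int_{t_0}^{t_1}\Big(\mu\norm{\nabla u}^2+\beta\norm{u}_{L^{r+1}}^{r+1}-\dual{f}{u}\Big)\dd t.$$

\begin{definition}
A weak solution satisfies the \emph{energy equality} if $\mathcal D_u(t_0,t_1)=0$ for all $t_0<t_1$. It is a \emph{Leray--Hopf solution} if $\mathcal D_u(t_0,t_1)\ge0$ for $t_0=0$ and for almost every $t_0>0$, and for all $t_1>t_0$.
\end{definition}

Leray--Hopf solutions exist for all such data, by the usual Galerkin construction (see \cite{AO}, \cite{RRS}). For the NSE the energy equality is known under additional hypotheses, such as the condition of Lions \cite{Lions} and Shinbrot \cite{Shinbrot},
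\begin{equation}\label{shinbrot}
u\in L^{p_1}(0,T;L^{p_2}),\qquad \frac2{p_1}+\frac2{p_2}\le1,\quad p_2\ge4 .
\end{equation}
Hajduk and Robinson \cite{HR} proved that for $r=3$ every weak solution of the CBF equations satisfies the energy equality and is continuous into $H$. They noted that forces in $L^1(0,T;H)$ are allowed. Their theorem has been extended to bounded domains \cite{FHR}, \cite{GM} and to unbounded domains \cite{KGM}, always for $r\ge3$. The range $1\le r<3$ has remained open (see the discussion in \cite{KGM}). We settle it for this class of forces.

\begin{theorem}\label{main}
Let $\mu,\beta,T>0$. The energy equality holds for all weak solutions of \eqref{cbf}, with all $u_0\in H$ and $f\in L^1(0,T;H)$, if and only if $r\ge3$.

More precisely, let $1\le r<3$, $\beta\ge0$ and $\delta_0>0$. There are a time $T_*\in(0,T)$, a smooth $u_0$, a force with $\norm{f}_{L^1(0,T;H)}<\delta_0$, and a Leray--Hopf solution $u$, smooth for $t<T_*$, such that
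$$\lim_{t\uparrow T_*}\norm{u(t)}=1,\qquad u(t)=0\quad\text{for } t\ge T_* .$$
One has $\mathcal D_u(t_0,t_1)=1$ whenever $t_0<T_*\le t_1$, and no weak solution with these data satisfies the energy equality.
\end{theorem}

One velocity field serves for all values of $\mu$, $\beta$ and $r<3$. To describe it, we write
$$E[v,P]:=\partial_tv+(v\cdot\nabla)v+\nabla P$$
for the residual in the Euler equations.

\begin{theorem}\label{flow}
There are $T_*,C,K_0>0$ and smooth axisymmetric $v$, $P$ on $\R^3\times[0,T_*)$, supported in an arbitrarily small ball and with $\operatorname{div}v=0$, such that
\begin{enumerate}
\item $E[v,P]$ and $\Delta v$ belong to $L^1(0,T_*;L^2)$;
\item $\norm{v(t)}_{L^\infty}\le C(T_*-t)^{-1/2}\log^{K_0}\big(2+(T_*-t)^{-1}\big)$;
\item $\norm{v(t)}\to1$ and $v(t)\rightharpoonup0$ in $L^2$ as $t\uparrow T_*$.
\end{enumerate}
\end{theorem}

Since $v$ has compact support, the counterexample also works in $\R^3$ and in any domain with Dirichlet conditions. By interpolation, $v\in L^{p_1}(0,T_*;L^{p_2})$ whenever $2/p_1+2/p_2>1$, so the exponents in \eqref{shinbrot} cannot be improved for forces in $L^1(0,T;H)$. The bound (2) is within a logarithmic factor of the Type~I bound, under which Leslie and Shvydkoy \cite{LS} proved the energy equality at the first blow-up time of the unforced NSE.

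The closest earlier result is due to Cheskidov and Luo \cite{CL}. They constructed solutions of the forced NSE with a jump in the energy, and with the integrability just described, but with forces in $L^{2-\epsilon}(0,T;H^{-1})$. Such forces do not in general act on the energy space, and they lie outside the Leray--Hopf theory. The class $L^1(0,T;H)$ lies within it, and is the class in which Albritton, Bru\'e and Colombo \cite{ABC} disproved uniqueness. The recent blow-up with smooth forcing \cite{OpenAI}, \cite{LR} is a different phenomenon: the energy of its collapsing core tends to zero (see \cite{PG}). The singular solutions in \cite{GG} and \cite{HQSZ} satisfy the energy equality, while the solutions in \cite{BV} are not known to have finite dissipation.

The force is essential to our proof. It can be taken slightly better than $L^1(0,T;H)$ (Remark \ref{better}), but we do not obtain $f\in L^2(0,T;V')$, and we do not decide the unforced problem.

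The proof is an explicit construction. With a small force, we pass almost all the energy of a thin swirling ring to two smaller rings, and then repeat. After $n$ steps there are $2^n$ rings of radius $\ell_n$, at Reynolds number $\Rey_n\approx(2^n\ell_n)^{-1/2}$. Up to factors polynomial in $n$, the next step loses a fraction $\Rey_n^{-1}$ of the energy to viscosity and a fraction $\ell_n^{3-r}\Rey_n^{r-2}$ to absorption. When $r<3$ both can be made summable.

Two ideas come from earlier work. That small forces can steer an ideal fluid between states of equal energy and momentum is due to Shnirelman \cite{Shn}, in two dimensions. Self-replicating configurations were used by Scheffer \cite{Sch}, who obtained Cantor sets of singularities for the Navier--Stokes inequality, and by Tao \cite{Tao} for an averaged equation. The new ingredient is the transfer mechanism of Section \ref{s:step}, whose cost is polynomial in its accuracy.

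\section{Preliminaries}

Let $(\rho,\theta,z)$ be cylindrical coordinates. We write an axisymmetric field, supported away from the axis, as $U=b+\Gamma\rho^{-1}e_\theta$, where $b$ is a vector field in the half-plane of the variables $(\rho,z)$. For axisymmetric $P$, and with $D_t=\partial_t+b\cdot\nabla$,
\begin{equation}\label{axi}
E[U,P]=D_tb-\frac{\Gamma^2}{\rho^3}e_\rho+\nabla P+\frac{D_t\Gamma}{\rho}e_\theta .
\end{equation}

Let $(\rho,z)=Y(s,y)$ be a chart in which $\rho\dd\rho\dd z=\mathrm{d}s\dd y$. Then $\norm{F}^2=2\pi\iint\abs{F}^2\dd s\dd y$ for axisymmetric $F$. Given a compactly supported \emph{stream function} $\psi(s,y,t)$, we set
$$b=\psi_yY_s-\psi_sY_y .$$
The field $U$ is then divergence-free, and $D_t=\partial_t+\psi_y\partial_s-\psi_s\partial_y$. The chain rule gives
\begin{equation}\label{acc}
D_tb=(D_t\psi_y)Y_s-(D_t\psi_s)Y_y+\psi_y^2Y_{ss}-2\psi_y\psi_sY_{sy}+\psi_s^2Y_{yy}.
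\end{equation}

The next lemma allows us to join flows whose endpoints are close in $L^2$.

\begin{lemma}\label{glue}
Let $\Lambda\ge1$ and $0<\mathsf T\le\Lambda$. Let $\tilde U,\tilde P$ be defined on $\R^3\times\R$ and supported in a spatial set of volume at most $\Lambda$. Suppose that they are piecewise smooth in time, with at most six junctions $t_j$, and that on each piece their derivatives of order at most two are bounded by $\Lambda$. Let $U,P$ be their mollifications in time at scale $\varsigma$. Then
$$\int_0^{\mathsf T}\norm{E[U,P]}\dd t\le\int_{-\varsigma}^{\mathsf T+\varsigma}\|E[\tilde U,\tilde P]\|\dd t+\sum_j\|\tilde U(t_j+)-\tilde U(t_j-)\|+C\varsigma\Lambda^4,$$
where $E[\tilde U,\tilde P]$ is computed on each piece separately.
\end{lemma}

\begin{proof}
If $k_\varsigma\ge0$ is the mollifier, then $E[U,P]$ equals
$$k_\varsigma*E[\tilde U,\tilde P]+\sum_jk_\varsigma(t-t_j)\big(\tilde U(t_j+)-\tilde U(t_j-)\big)+\Big[(U\cdot\nabla)U-k_\varsigma*\big((\tilde U\cdot\nabla)\tilde U\big)\Big].$$
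The last bracket is bounded pointwise by $C\Lambda^2$ within distance $\varsigma$ of a junction, and by $C\varsigma\Lambda^2$ at all other times.
\end{proof}

\section{Energy equality for $r\ge3$}

For completeness we recall the positive half of Theorem \ref{main}, which is essentially contained in \cite{HR}. Let $u$ be a weak solution with $r\ge3$. Let $u_n$ be the truncation of its Fourier series to the cube $[-n,n]^3$. These truncations are uniformly bounded on $L^p(\T^3)$ and converge strongly to the identity, for $1<p<\infty$ (see \cite{RRS}). Hence $u_n\to u$ in $L^2(0,T;V)$ and in $L^{r+1}(\T^3\times(0,T))$, and so in $L^4(\T^3\times(0,T))$.

The Fourier coefficients of $u$ are absolutely continuous in time, and therefore
$$\tfrac12\norm{u_n}^2\Big|_{t_0}^{t_1}+\int_{t_0}^{t_1}\Big(\mu\norm{\nabla u_n}^2+\dual{(u\cdot\nabla)u+\beta\abs{u}^{r-1}u-f}{u_n}\Big)\dd t=0 .$$
In space-time we have $(u\cdot\nabla)u\in L^{4/3}$ and $\abs{u}^r\in L^{(r+1)/r}$. Also $u_n(t)\to u(t)$ in $H$, boundedly, for every $t$. We may thus let $n\to\infty$. Since $\dual{(u\cdot\nabla)u}{u}=0$ for $u\in V$, the limit is $\mathcal D_u(t_0,t_1)=0$.

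\section{One step of the cascade}\label{s:step}

Let $M\ge4$ be an integer, to be fixed at the end of this section. For small $a>0$ put
\begin{equation}\label{param}
\eps=a^{1/M},\qquad h=a^5,\qquad \delta=a^6,\qquad d=a^9,\qquad m=\sqrt{ah}=a^3 .
\end{equation}
In this section $C$ and $O(\cdot)$ refer to absolute constants. We write $A\preceq B$ if $\abs{A}\le C\eps^{-C}B$; \emph{the constant $C$ does not depend on $M$}. Only derivatives up to a fixed order are ever estimated. The symbol $\mathcal R$ stands for any field with $\norm{\mathcal R}\preceq am$.

Choose a smooth function $G=G_a(\xi,y)$ with values in $[0,1]$ and compact support in $\{\abs{\xi}<a,\ d<y<h\}$, such that
$$G=1\ \text{ if }\ \abs{\xi}\le(1-\eps^2)a\ \text{ and }\ \eps^2h\le y\le(1-\eps^2)h,\qquad \partial_\xi^i\partial_y^jG\preceq a^{-i}h^{-j}.$$
Our basic state is the thin swirling ring
$$S_a:=\rho^{-1}G_a(\rho-1,\rho\abs{z})\,e_\theta,\qquad \norm{S_a}^2=8\pi m^2\big(1+O(\eps^2)\big).$$
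Its part in $\{z>0\}$ is denoted by $S_a^+$. The following proposition turns this half into a smaller copy of a whole ring.

\begin{proposition}\label{step}
There are constants $M,K,C$ and $a_*>0$ with the following property. Let $0<a\le a_*$, $a'\in[a/2,a]$, $\lambda\in[2,4]$ and $R\in[1/\eps,3/\eps]$, and set
$$\phi:=2\lambda^{-3}(a'/a)^6\in[2^{-11},1/4].$$
Then there are smooth axisymmetric $U,P$ on $\R^3\times[0,\mathsf T]$, with $\abs{\mathsf T-2R}\le C$ and $\operatorname{div}U=0$, compactly supported in $\{0<\rho<2R,\ 0<z<2\}$, such that
\begin{enumerate}
\item $(U,P)=(S_a^+,0)$ near $t=0$, and $(U,P)=\big(\phi^{-1/2}S_{a'}(\lambda(x-e_z)),0\big)$ near $t=\mathsf T$;
\item $\int_0^{\mathsf T}\norm{E[U,P]}\dd t\le C\eps m$;
\item $\abs{U}\le C$, $\norm{U}\le Cm$ and $\norm{U}_{H^3}+\norm{E[U,P]}_{H^1}\le a^{-K}m$ at all times.
\end{enumerate}
\end{proposition}

The mechanism is as follows. The half-ring is released and flies outwards, converting its swirl into radial velocity. At radius $R$ it is turned round, which costs little because it is thin. It then receives a weak new swirl, carried by fine laminae that fill a fraction $\phi$ of its volume. As it returns, the centrifugal force on the laminae stops the whole ring, because the pressure ties them to the fluid between them. All the energy is now in the laminae, and it remains to gather them together. We write $h'=(a')^5$.

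\subsection{The track}

Fix a smooth convex arc in the $(\rho,z)$ plane that leaves $(0,0)$ in the direction $e_\rho$, turns left through the angle $\pi$, and reaches $(0,1)$, with zero curvature near both ends. Dilate it by the factor $z_1:=1+h'/\lambda$, translate it to start at $(R,0)$, and let $l$ be its length. The \emph{track} $c(s)=(\rho_0(s),z_0(s))$, parametrised by arclength, consists of
\begin{itemize}
\item the segment $c(s)=(s,0)$, for $1/2\le s\le R$;
\item the arc, for $R\le s\le R+l$;
\item the segment $c(s)=(2R+l-s,z_1)$, for $R+l\le s\le 2R+l-1/8$.
\end{itemize}
Let $\tau=c'$, let $\nu$ be the left unit normal, and let $\tau'=\kappa\nu$. Define the chart $Y$ by
$$Y(s,y)=c(s)+q\nu(s),\qquad y=\int_0^q\big(\rho_0+q'\nu\cdot e_\rho\big)(1-\kappa q')\dd q' .$$
Then $\rho\dd\rho\dd z=\mathrm{d}s\dd y$.

For small $\abs{q}$, the function $y/\rho_0$ of $(s,q)$ has uniformly bounded derivatives, and its $q$-derivative lies in $[1/2,2]$. So $Y$ is a chart on a strip $\abs{y}\le1/C$, its derivatives are bounded by $C$, and those of its inverse are $\preceq1$. Evaluating at $y=0$ we find
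\begin{equation}\label{chart}
\abs{Y_s-\tau}+\abs{Y_{ss}-\kappa\nu}+\abs{\nabla y-\rho_0\nu}\preceq\abs{y} .
\end{equation}
Along the two segments, $\rho=\rho_0(s)$ and $\nabla s=\tau=\pm e_\rho$. There $y=\rho z$ and $y=\rho(z_1-z)$, respectively. The side $y>0$ of the track lies in $\{0<z<z_1\}$.

\subsection{A thin body moving along the track}

Fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,1/4]$ and $\eta=1$ on $[1,\infty)$. Fix also $\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Choose a smooth thickness $\sigma(\xi)\in[d,h]$ with
$$\sigma=h\ \text{ for }\abs{\xi}\le a,\qquad \sigma=d\ \text{ for }\abs{\xi}\ge(1+\eps^2)a,\qquad \sigma^{(i)}\preceq ha^{-i}.$$
Set $\eta_1=\eta(y/d)$ and $\eta_2=\eta((y-\sigma(\xi))/d)$, and define
$$\Psi_0=\int_0^y(\eta_1-\eta_2)\dd y',\qquad \Psi=\zeta\Big(\frac{\xi}{2a}\Big)\zeta\Big(\frac ya\Big)\Psi_0,\qquad W=\zeta\Big(\frac{\xi}{2a}\Big)(\eta_1-\eta_2).$$
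Note that $0\le\Psi_0\le\sigma$, with $\Psi_0=\sigma$ for $y\ge\sigma+d$, and that $\partial_\xi\Psi_0=\sigma'\eta_2$.

The function $\Psi$ is supported in $\{\abs{\xi}\le4a,\ 0<y\le2a\}$, a set of area $O(a^2)$. The function $W$ takes values in $[0,1]$, vanishes for $y\ge2h$, and equals $G^2$ outside a set of area $O(\eps^2ah)$. Hence
\begin{equation}\label{profile}
\abs{\Psi_\xi}+\abs{\Psi_y-W}\preceq h/a,\qquad \norm{W}\le Cm,\qquad \norm{W-G^2}\le C\eps m .
\end{equation}
On the support of $G$ we have $\Psi_y=1$ and $\Psi_\xi=0$.

Given a motion $X(t)$ along the track, we put $\xi=s-X(t)$ and use the stream function
\begin{equation}\label{psi}
\psi=\dot X(t)\,\Psi(\xi,y).
\end{equation}

\begin{lemma}\label{body}
If $|\dot X|+|\ddot X|\le C$, then $D_tb+\nabla P_1=\ddot XW\tau+\mathcal R$, where
$$P_1:=-\dot X^2\,\frac{\kappa(s)}{\rho_0(s)}\,\zeta\Big(\frac ya\Big)\int_0^yW^2\dd y' .$$
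\end{lemma}

\begin{proof}
On functions of $(\xi,y)$ we have $D_t=\dot X\mathcal L$, where $\mathcal L=(\Psi_y-1)\partial_\xi-\Psi_\xi\partial_y$. We claim that
\begin{equation}\label{claim}
\norm{\mathcal L\Psi_y}+\norm{\mathcal L\Psi_\xi}\preceq a^4=am .
\end{equation}
There are three regions to consider.

Let $\abs{\xi}\le2a$ and $y\le a$, so that $\Psi=\Psi_0$. If $y\le d$ then $\eta_2=0$ and $\Psi$ does not depend on $\xi$, so both functions vanish. If $y\ge d$ then $\eta_1=1$, and $\mathcal L=-\eta_2(\partial_\xi+\sigma'\partial_y)$ annihilates every function of $y-\sigma$. Thus $\mathcal L\Psi_y=0$ and $\mathcal L\Psi_\xi=-\sigma''\eta_2^2\preceq h/a^2$.

Let $\abs{\xi}\ge2a$ and $y\le a$. Here $\Psi=\zeta(\xi/2a)\Psi_0(y)$ with $\abs{\Psi_0}\le d$, $\abs{\Psi_0'}\le1$ and $\abs{\Psi_0''}\le C/d$, and $\Psi_0'=0$ for $y\ge2d$. So $\abs{\mathcal L\Psi_\xi}\le Cd/a^2$, while $\mathcal L\Psi_y$ is bounded by $C/a$ and supported in a set of area $O(ad)$.

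Let $y\ge a$. Here $\Psi=\zeta(\xi/2a)\zeta(y/a)\sigma(\xi)$, and both functions are $\preceq h/a^2$.

Altogether the left side of \eqref{claim} is $\preceq h/a+\sqrt{d/a}=2a^4$, as claimed.

Now $D_t\psi_y=\ddot X\Psi_y+\dot X^2\mathcal L\Psi_y$ and $D_t\psi_s=\ddot X\Psi_\xi+\dot X^2\mathcal L\Psi_\xi$. We insert these in \eqref{acc} and use \eqref{chart}, \eqref{profile} and \eqref{claim}, noting that a field of size $\preceq h/a$ on a set of area $O(a^2)$ has norm $\preceq h\le am$. This gives
$$D_tb=\ddot XW\tau+\dot X^2\kappa W^2\nu+\mathcal R .$$
Finally, $\int W^2\dd y\le2h$ and $\int\abs{W_\xi}\dd y\preceq h/a$. Therefore both $\partial_sP_1$ and $\partial_yP_1+\dot X^2\kappa W^2/\rho_0$ are $\preceq h/a$. By \eqref{chart}, $\nabla P_1=-\dot X^2\kappa W^2\nu+\mathcal R$.
\end{proof}

\subsection{Exchange between swirl and radial motion}

Let $\gamma\in[1/4,1]$. Let $\chi$ be a smooth $1$-periodic function with $0\le\chi\le C$, with derivatives $\preceq1$, and with $\bar\chi:=\int_0^1\chi^2=1+O(\eps^2)$. We let the body move along one of the two segments, in the direction of increasing $s$, so that its radius is
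$$\varrho(t):=\rho_0(X(t))=\sqrt{\gamma^2+t^2}\le R-1 .$$
Thus $t\ge0$ on the first segment (where we take $\gamma=1$) and $t\le0$ on the second. We give the body the swirl
\begin{equation}\label{swirl}
\Gamma=\gamma\,G(\xi,y)\,\chi(\xi/\delta).
\end{equation}

\begin{lemma}\label{exchange}
For the field $U$ given by \eqref{psi} and \eqref{swirl} there is a pressure $P_2$, supported in the support of $G$, such that
$$\int\norm{E[U,P_2]}\dd t\le C\eps m+C\eps^{-C}am .$$
\end{lemma}

\begin{proof}
Since $\mathcal L=0$ on the support of $G$, we have $D_t\Gamma=0$. On the segments $\kappa=0$ and $\ddot X\tau=\ddot\varrho\,e_\rho$, so Lemma \ref{body} gives $D_tb=\ddot\varrho\,We_\rho+\mathcal R$. Moreover $\ddot\varrho=\gamma^2\varrho^{-3}$, and $\abs{\rho-\varrho}\le a$ on the support of $G$. Hence
$$\Gamma^2\rho^{-3}e_\rho=\ddot\varrho\,G^2\chi^2e_\rho+\mathcal R .$$
Let $\Xi$ be the periodic primitive of $\chi^2-\bar\chi$ with $\Xi(0)=0$. Put $P_2=\pm\ddot\varrho\,\delta\,G^2\,\Xi(\xi/\delta)$, with the sign for which $\pm\nabla s=e_\rho$. As $\delta\abs{\nabla G}\preceq\delta/h=a$,
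$$\nabla P_2=\ddot\varrho\,G^2(\chi^2-\bar\chi)e_\rho+\mathcal R .$$
By \eqref{axi}, $E[U,P_2]=\ddot\varrho\,(W-\bar\chi G^2)e_\rho+\mathcal R$. The result follows from \eqref{profile}, because $\int\ddot\varrho\dd t\le1$ and the motion lasts for a time at most $R\le3/\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

We perform five motions one after another, shifting the time variable as necessary. We call an error \emph{admissible} if it is at most $C\eps m+C\eps^{-C}am$.

\smallskip
\emph{1. Launch.} Apply Lemma \ref{exchange} on the first segment with $\gamma=1$ and $\chi\equiv1$, from $\varrho=1$ to $\varrho=R-1$. The initial state is exactly $S_a^+$.

\smallskip
\emph{2. Turn.} Use \eqref{psi} with $\dot X=1$, $\Gamma=0$ and $P=P_1$, from $X=R-1$ to $X=R+l+1$. By Lemma \ref{body} the time integral of $\norm{E}$ is admissible.

\smallskip
\emph{3. Braking.} Apply Lemma \ref{exchange} on the second segment with $\gamma=1/\lambda$, from $\varrho=R-1$ to $\varrho=1/\lambda$. We choose $\chi$ with $0\le\chi\le\phi^{-1/2}$ such that, within $[-1/2,1/2]$, it is supported in $(-\phi/2,\phi/2)$ and equals $\phi^{-1/2}$ on $[-(1-\eps^2)\phi/2,(1-\eps^2)\phi/2]$.

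At $\varrho=R-1$, in both motions 1 and 3, we have $|1-\dot X|\le C\eps^2$ and $\norm{\Gamma/\rho}\le C\eps m$. So the jumps of $U$ at the two ends of the turn are admissible.

After the braking $b=0$. We now freeze $X$, so that $\rho=1/\lambda-\xi$. The swirl $\Gamma$ takes values in $[0,\Gamma_*]$, where $\Gamma_*=\lambda^{-1}\phi^{-1/2}$. It is supported in the laminae
$$\abs{\xi-j\delta}\le\phi\delta/2,\qquad \abs{\xi}<a,\qquad 0<y<h\qquad(j\in\mathbb Z),$$
and it equals $\Gamma_*$ on a set of area at least $2\phi ah(1-C\eps^2)$.

Each of the last two motions lasts for a time $\eps$ and has $P=0$. In both we transport $\Gamma$ by the flow with stream function
$$\psi=\frac{\dot k(t)}{k(t)}\,\vartheta(\xi)\,y\,\zeta\Big(\frac{\xi}{2a}\Big)\zeta\Big(\frac yh\Big).$$
Here $k$ is monotone, starts at $1$, is constant near both ends of the time interval, and has derivatives $\preceq1$.

\smallskip
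\emph{4. Gathering.} Let $\vartheta$ be $\delta$-periodic, with $\vartheta(\xi)=\xi$ for $\abs{\xi}\le(1-\eps^2)\delta/2$ and $\vartheta^{(i)}\preceq\delta^{1-i}$. Let $k$ increase to $k_1=(1-\eps^2)/\phi$. The $j$th lamina stays in the region where the cut-offs equal one and $\vartheta=\xi-j\delta$. It therefore moves by the affine map
$$(\xi-j\delta,\,y)\mapsto\big(k(\xi-j\delta),\,y/k\big).$$
At the end, $\Gamma$ is supported in the rectangle $\abs{\xi}\le a+\delta$, $0<y<h/k_1$, which has area $2\phi ah(1+O(\eps^2))$. The flow preserves area, so $\Gamma=\Gamma_*$ on this rectangle outside a set of area $O(\eps^2ah)$.

\smallskip
\emph{5. Reshaping.} Let $\vartheta(\xi)=\xi$, and let $k$ decrease to $k_2=a'/(\lambda a)$. By the definition of $\phi$,
$$\frac{h}{k_1k_2}=\frac{2h'}{\lambda^2(1-\eps^2)}\le h .$$
So the rectangle stays in the region where the cut-offs equal one, and it moves by $(\xi,y)\mapsto(k\xi,y/k)$. At the end $b=0$, and outside a set of area $O(\eps^2ah)$ we have
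$$\Gamma=\Gamma_*\mathbf 1_Q,\qquad Q:=\{\abs{\xi}<a'/\lambda,\ 0<y<2h'/\lambda^2\}.$$

\smallskip
We estimate the residual in motions 4 and 5. Put $\delta_*=\delta$ in the former and $\delta_*=a$ in the latter. The support of $\psi$ has area $O(ah)$, and $\partial_t^i\partial_\xi^j\partial_y^{j'}\psi\preceq\delta_*^{1-j}h^{1-j'}$. Hence $\psi_y,D_t\psi_y\preceq\delta_*$ and $\psi_\xi,D_t\psi_\xi\preceq h$. By \eqref{acc}, $\abs{b}+\abs{D_tb}\preceq a$, so $D_tb=\mathcal R$. Also $D_t\Gamma=0$ and $\norm{\Gamma^2\rho^{-3}}\le Cm$. These motions last for a time $\eps$, so by \eqref{axi} the integral of $\norm{E}$ is admissible.

The target state $\phi^{-1/2}S_{a'}(\lambda(x-e_z))$ has $b=0$ and swirl $\Gamma_*G_{a'}(-\lambda\xi,\lambda^2\rho\abs{z-1})$. By our choice of $z_1$,
$$\rho(1-z)=y-h'/\lambda^2+\xi h'/\lambda .$$
So this swirl also equals $\Gamma_*\mathbf 1_Q$ outside a set of area $O(\eps^2ah)$. The jump from the end of motion 5 to the target is therefore at most $C\eps m$.

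Place the five motions on $[\eps,\mathsf T-\eps]$; then $\mathsf T=2R+O(1)$. Extend them by $S_a^+$ for earlier times and by the target state for later times, with zero pressure. On these two constant pieces $\norm{E}\le Cm$, so their contribution is admissible too.

Only finitely many exponents $C$ have appeared in the factors $\eps^{-C}$, and none depends on $M$. We now fix $M$ larger than all of them by at least one. Then every admissible error is at most $C\eps m$, and $\abs{U}\le C$ and $\norm{U}\le Cm$ on every piece. Each piece is given by an explicit formula, so its derivatives of order at most three are bounded by a fixed power of $1/a$. We apply Lemma \ref{glue} with $\varsigma$ a sufficiently large power of $a$. Mollification in time preserves the spatial support, the divergence condition and the two bounds on $U$, and it costs only a further power of $1/a$ in the time derivative. This proves (1)--(3). \qed

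\section{Failure of the energy equality for $r<3$}\label{s:fail}

We now iterate Proposition \ref{step}. Let $(a_n)_{n\ge0}$ and $(\ell_n)_{n\ge0}$ be positive sequences that satisfy
\begin{equation}\label{seq}
a_0\le a_*,\qquad a_n/2\le a_{n+1}\le a_n,\qquad \lambda_n:=\ell_n/\ell_{n+1}\in[2,4].
\end{equation}
Put $\eps_n=a_n^{1/M}$, and define the amplitude, the Reynolds number and the time scale of the $n$th generation by
$$A_n=(8\pi)^{-1/2}2^{-n/2}\ell_n^{-3/2}a_n^{-3},\qquad \Rey_n=A_n\ell_n,\qquad \Theta_n=\frac{\ell_n}{A_n\eps_n}.$$
If $\phi_n$ is the value of $\phi$ for $(a,a',\lambda)=(a_n,a_{n+1},\lambda_n)$, then $A_{n+1}=\phi_n^{-1/2}A_n$. In particular
\begin{equation}\label{ratio}
\Theta_{n+1}\le\tfrac14\,2^{1/M}\Theta_n\le\tfrac3{10}\Theta_n .
\end{equation}

To each word $\omega=(\omega_0,\dots,\omega_{n-1})\in\{-1,1\}^n$, called a \emph{node} of generation $n$, we attach the height $z_\omega=\sum_{i<n}\omega_i\ell_i$ and the ring
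$$S_\omega(x)=A_nS_{a_n}\big((x-z_\omega e_z)/\ell_n\big),\qquad \norm{S_\omega}^2=2^{-n}\big(1+O(\eps_n^2)\big).$$
Let $(U,P)$ be given by Proposition \ref{step} for $(a_n,a_{n+1},\lambda_n)$ and $R=1/\eps_n$. The pair
$$A_nU\Big(\frac{x-z_\omega e_z}{\ell_n},\frac{A_nt}{\ell_n}\Big),\qquad A_n^2P\Big(\frac{x-z_\omega e_z}{\ell_n},\frac{A_nt}{\ell_n}\Big)$$
carries the upper half of $S_\omega$ to $S_{(\omega,1)}$. Its mirror image in the plane $z=z_\omega$ carries the lower half to $S_{(\omega,-1)}$. We call these the two \emph{edges} issuing from $\omega$.

The two edges are supported in the disjoint slabs $0<\pm(z-z_\omega)<2\ell_n$. Since $2\ell_{n+1}\le\ell_n$, each of these slabs contains the slabs of all the descendants of that edge. Thus two edges have disjoint supports unless one descends from the other.

We run the $2^{n+1}$ edges of generation $n$ simultaneously on a time interval $I_n$, with $I_0,I_1,\dots$ consecutive and starting at $t=0$. Call the resulting pair $(v,P)$. It is smooth, because near the common endpoint of $I_{n-1}$ and $I_n$ it equals $(\sum_{\abs{\omega}=n}S_\omega,0)$. As $\abs{I_n}\le C\Theta_n$, the intervals fill a bounded interval $[0,T_*)$.

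By scaling and the disjointness of the supports, on $I_n$ we have
$$\norm{v}\le C,\qquad \norm{v}_{L^\infty}\le CA_n,\qquad \norm{\Delta v}\le Ca_n^{-K}\ell_n^{-2}.$$
Note that $\ell_n^{-2}\Theta_n=(\Rey_n\eps_n)^{-1}\le C(2^n\ell_n)^{1/2}$. Together with part (2) of Proposition \ref{step}, this gives
\begin{equation}\label{three}
\begin{aligned}
\int_{I_n}\norm{E[v,P]}\dd t&\le C\eps_n,\\
\int_{I_n}\norm{\Delta v}\dd t&\le Ca_n^{-K}(2^n\ell_n)^{1/2},\\
\int_{I_n}\norm{\abs{v}^r}\dd t&\le CA_n^{r-1}\Theta_n=C\ell_n^{3-r}\Rey_n^{r-2}\eps_n^{-1}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{flow}]
Choose
\begin{equation}\label{choice}
a_n=(n+N)^{-2M},\qquad \ell_n=2^{-n}(n+N)^{-(4MK+4)} .
\end{equation}
For large $N$ the conditions \eqref{seq} hold. The support of $v$ lies in $\{\abs{z}\le2\ell_0,\ \rho\le2\sup_n\ell_n/\eps_n\}$, which is as small as we wish. We have $\eps_n=(n+N)^{-2}$, and the first two integrals in \eqref{three} are at most $C\eps_n$. This proves (1).

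For $t\in I_n$, \eqref{ratio} gives $T_*-t\le C\Theta_n$. Hence
$$(T_*-t)\norm{v(t)}_{L^\infty}^2\le CA_n^2\Theta_n=C\,\Rey_n/\eps_n,$$
and the right side is a constant times a fixed power of $n+N$. Also $T_*-t\le C2^{-n}$, so $n\le C\log(2+(T_*-t)^{-1})$. This proves (2).

The function $\frac{\mathrm d}{\mathrm dt}\norm{v}^2=2\dual{E[v,P]}{v}$ is integrable, so $\norm{v(t)}$ has a limit as $t\uparrow T_*$. At the left endpoint of $I_n$ we have $\norm{v}^2=1+O(\eps_n^2)$, so the limit is $1$. For $t\in I_n$ the support of $v(t)$ has volume at most $C2^n\ell_n^3\eps_n^{-2}$, which tends to zero. Hence $v(t)\rightharpoonup0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to treat $1\le r<3$. Regard $v$ as a field on $\T^3$. It has zero mean, being divergence-free and supported in a small ball. Put
\begin{equation}\label{force}
g:=E[v,P]-\mu\Delta v+\beta\abs{v}^{r-1}v .
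\end{equation}
Since $r-1<2$, part (2) of Theorem \ref{flow} shows that $\norm{v}_{L^\infty}^{r-1}$ is integrable in time. Together with part (1), this gives $g\in L^1(0,T_*;L^2)$. The inequalities
\begin{equation}\label{interp}
\norm{\nabla v}^2\le\norm{v}\norm{\Delta v},\qquad \norm{v}_{L^{r+1}}^{r+1}\le\norm{v}\norm{\abs{v}^r}
\end{equation}
show that $v$ has the integrability required of a weak solution. By moving the origin of time close to $T_*$, we may assume that $T_*<T$ and $\norm{g}_{L^1(0,T_*;L^2)}<\delta_0$.

Let $u=v$ and $f=\mathbb Pg$ for $t<T_*$, and let $u=f=0$ for $t\ge T_*$. Then $u$ is weakly continuous. It solves the equations classically on each side of $T_*$, so it is a weak solution. The defect $\mathcal D_u(t_0,t_1)$ vanishes if $t_1<T_*$ or $t_0\ge T_*$. In the remaining case it equals $\lim_{t\uparrow T_*}\norm{u(t)}^2=1$. In particular, $u$ is a Leray--Hopf solution.

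Finally, suppose that a weak solution $\tilde u$ with the same data satisfies the energy equality. For $t<T_*$ we may use $u$ as a test function for $\tilde u$. Combining this with the equation for $u$ and the two energy equalities, we obtain for $w=\tilde u-u$
$$\tfrac12\norm{w(t)}^2+\int_0^t\Big(\mu\norm{\nabla w}^2+\beta\dual{\abs{\tilde u}^{r-1}\tilde u-\abs{u}^{r-1}u}{w}\Big)\dd t'=-\int_0^t\dual{(w\cdot\nabla)u}{w}\dd t' .$$
The absorption term is non-negative by monotonicity, and $\nabla u$ is bounded on $[0,t]$. By Gronwall's Lemma, $\tilde u=u$ on $[0,T_*)$, and by weak continuity also at $T_*$. So $\mathcal D_{\tilde u}(0,T_*)=1$, a contradiction.
\end{proof}

\begin{remark}
The cubic absorption cannot even be weakened by a large power of a logarithm. By part (2) of Theorem \ref{flow}, the field $\abs{v}^2v\log^{-K_1}(e+\abs{v})$ belongs to $L^1(0,T_*;L^2)$ when $K_1>2K_0+1$. So the same $v$ violates the energy equality for this absorption term.
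\end{remark}

\begin{remark}\label{better}
For each $r<3$, the force in Theorem \ref{main} can be taken in $L^{1/(1-\epsilon)}(0,T;H^\epsilon)$ for some $\epsilon>0$. To see this, replace \eqref{choice} by $\ell_n=\ell_0\lambda^{-n}$ and $a_n=a_*2^{-cn}$, with $\ell_0$ small. Choose $\lambda>2$ close to $2$, and then $c>0$ small. All three bounds in \eqref{three} then decay geometrically, and the proof of Theorem \ref{main} goes through. By part (3) of Proposition \ref{step}, $\sup_{I_n}\norm{g}_{H^1}\le C2^{Cn}$. Therefore
$$\int_{I_n}\norm{g}_{H^\epsilon}^{1/(1-\epsilon)}\dd t\le\sup_{I_n}\norm{g}_{H^1}^{\epsilon/(1-\epsilon)}\int_{I_n}\norm{g}\dd t$$
is summable for small $\epsilon$.
\end{remark}

\section{Energy inequality, uniqueness and continuity}

For $r\ge3$ every weak solution is a Leray--Hopf solution, and for $r>3$ it is unique (see \cite{KZ}, \cite{GM}). Both statements fail for $r<3$. We also show that strong continuity, which is a consequence of the energy equality, does not imply it. Cheskidov and Luo \cite{CL} observed that an energy jump with an admissible force should lead to non-uniqueness; part (2) below is a result of this kind. For the NSE, non-uniqueness itself is known \cite{ABC}, \cite{HQSZ}.

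\begin{theorem}
Let $\mu,T>0$, $\beta\ge0$ and $1\le r<3$. Each of the following occurs for some smooth $u_0$ and some $f\in L^1(0,T;H)$.
\begin{enumerate}
\item A weak solution has $u_0=0$ and $\lim_{t\downarrow0}\norm{u(t)}=1$. In particular it violates the energy inequality.
\item There are two distinct Leray--Hopf solutions.
\item A Leray--Hopf solution belongs to $C([0,T];H)$ and has $\mathcal D_u(0,T)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the sequences \eqref{choice}, with $N$ so large that $\Theta_0$ is small compared with $T$.

(1) Set $\bar v(t)=-v(T_*-t)$ and $\bar P(t)=P(T_*-t)$ for $0<t\le T_*$, and set $\bar v(0)=0$. The pair is constant in time near $T_*$, and we continue it as a constant. Since $E[\bar v,\bar P](t)=E[v,P](T_*-t)$, each of the three terms in \eqref{force}, formed with $(\bar v,\bar P)$, belongs to $L^1(0,T;L^2)$. So $\bar v$ is the required weak solution.

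(2) Let $u(t)=v(t)$ for $t<T_*$ and $u(t)=\bar v(t-T_*)$ for $t\ge T_*$, with the corresponding force $f$. The energy lost at $T_*$ returns at once. Thus $\mathcal D_u(t_0,t_1)=0$ when $t_0,t_1\ne T_*$, and $\mathcal D_u(t_0,T_*)=1$ for $t_0<T_*$. Hence $u$ is a Leray--Hopf solution.

To obtain a second one, follow $u$ up to $T_*$ and continue with a Leray--Hopf solution starting from $u(T_*)=0$. Its norm at a time $t>T_*$ is at most $\int_{T_*}^t\norm{f}\dd t'$, which tends to zero as $t\downarrow T_*$. So it differs from $u$.

(3) We modify the timing in Section \ref{s:fail}. Call generation $n$ \emph{staggered} if $n$ is a power of two. In a staggered generation we use $R=3/\eps_n$ for the lower edges and $R=1/\eps_n$ for the upper ones. The two edges issuing from a node start when the edge leading to that node ends.

For large $N$, every edge of generation $n$ lasts at most $\frac{13}2\Theta_n$. By \eqref{ratio}, all its descendants finish within a further time $3\Theta_n$. In a staggered generation, the lower edges last longer than the upper ones by more than $3\Theta_n$. So all descendants of an upper edge finish before the corresponding lower edge does.

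Let $j(n)$ be the number of staggered generations before the $n$th. Then $j(n)\to\infty$ and $2^{j(n)}\le2(n+1)$. The nodes of generation $n$ fall into $2^{j(n)}$ groups of $2^{n-j(n)}$ nodes. The nodes in one group start simultaneously, and different groups, together with their descendants, are active on disjoint time intervals.

Extend each edge by zero outside its half-open time interval. Let $v_n$ be the sum of the edges issuing from generation $n$, and let $g_n$ be the sum of their forces \eqref{force}. Edges that are active at the same time do not descend from one another, so they have disjoint supports. The bounds \eqref{three} hold for $v_n$ with an extra factor $C2^{j(n)/2}$, and they remain summable. Hence $g=\sum g_n$ converges in $L^1(0,T;L^2)$. By \eqref{interp} and disjointness, $u=\sum v_n$ converges in $L^2(0,T;V)$ and in $L^{r+1}(\T^3\times(0,T))$.

An edge of generation $n$ has squared norm at most $C2^{-n}$. So the edges that are active at one time below a given node of generation $i$ have total squared norm at most $C2^{-i}$. Only one group of generation $i$ is active at any time. Therefore the partial sums $u_i=\sum_{n<i}v_n$ satisfy
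$$\sup_t\norm{u(t)-u_i(t)}^2\le C2^{-j(i)}\to0 .$$
The field $u_i$ is smooth except at $2^{j(i)}$ times, at each of which one group of rings $S_\omega$, $\abs{\omega}=i$, is removed. These jumps have squared norm at most $C2^{-j(i)}$. It follows that $u\in C([0,T];H)$.

The field $u_i$ satisfies the weak formulation with force $\mathbb P\sum_{n<i}g_n$, up to an error of at most $\norm{\varphi}_{L^\infty}\sum_{\abs{\omega}=i}\norm{S_\omega}_{L^1}$. This error tends to zero, since $\sum_{\abs{\omega}=i}S_\omega$ is bounded in $L^2$ and the volume of its support tends to zero. So $u$ is a weak solution with $f=\mathbb Pg$.

Finally, the energy defect of $u_i$ on $[t_0,t_1]$ is the sum of $\norm{S_\omega}^2$ over the rings removed during $(t_0,t_1]$. It is non-negative, and on $[0,T]$ it equals $1+O(\eps_i^2)$. Letting $i\to\infty$, we conclude that $u$ is a Leray--Hopf solution with $\mathcal D_u(0,T)=1$.
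\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, \emph{Ann. of Math.} 196 (2022), 415--455.

\bibitem{AO} S. N. Antontsev and H. B. de Oliveira, The Navier--Stokes problem modified by an absorption term, \emph{Appl. Anal.} 89 (2010), 1805--1825.

\bibitem{BV} T. Buckmaster and V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019), 101--144.

\bibitem{CL} A. Cheskidov and X. Luo, Anomalous dissipation, anomalous work, and energy balance for the Navier--Stokes equations, arXiv:1910.04204.

\bibitem{FHR} C. L. Fefferman, K. W. Hajduk and J. C. Robinson, Simultaneous approximation in Lebesgue and Sobolev norms via eigenspaces, \emph{Proc. Lond. Math. Soc.} 125 (2022), 759--777.

\bibitem{GG} G. P. Galdi and F. Gazzola, Blow-up and uniqueness of Leray--Hopf solutions to forced Navier--Stokes equations, arXiv:2606.15189.

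\bibitem{GM} S. Gautam and M. T. Mohan, On the convective Brinkman--Forchheimer equations, arXiv:2412.20940.

\bibitem{HR} K. W. Hajduk and J. C. Robinson, Energy equality for the 3D critical convective Brinkman--Forchheimer equations, \emph{J. Differential Equations} 263 (2017), 7141--7161.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations, arXiv:2611.06117.

\bibitem{KZ} V. K. Kalantarov and S. Zelik, Smooth attractors for the Brinkman--Forchheimer equations with fast growing nonlinearities, \emph{Commun. Pure Appl. Anal.} 11 (2012), 2037--2054.

\bibitem{KGM} A. Khan, S. Gautam and M. T. Mohan, Divergence-free approximation in Sobolev and Lebesgue spaces on general unbounded domains with applications to energy equality in fluid dynamics, arXiv:2609.02769.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

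\bibitem{LS} T. M. Leslie and R. Shvydkoy, The energy measure for the Euler and Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 230 (2018), 459--492.

\bibitem{Lions} J.-L. Lions, Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes, \emph{Rend. Sem. Mat. Univ. Padova} 30 (1960), 16--23.

\bibitem{OpenAI} OpenAI, Finite time blowup for Navier--Stokes, manuscript, September 2026.

\bibitem{PG} J. Petrillo and J. Glimm, The positive defect problem: target and admissibility criteria for a programmatic search for unforced Navier--Stokes blowup, arXiv:2609.23868.

\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski, \emph{The Three-Dimensional Navier--Stokes Equations}, Cambridge University Press, 2016.

\bibitem{Sch} V. Scheffer, Nearly one dimensional singularities of solutions to the Navier--Stokes inequality, \emph{Comm. Math. Phys.} 110 (1987), 525--551.

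\bibitem{Shinbrot} M. Shinbrot, The energy equation for the Navier--Stokes system, \emph{SIAM J. Math. Anal.} 5 (1974), 948--954.

\bibitem{Shn} A. Shnirelman, On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1999), 1--8.

\bibitem{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.

\end{thebibliography}

\end{document}
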